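# A Bernstein–von Mises theorem for Matérn fields with unknown smoothness, irregular designs and arbitrary range priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Matérn field of known smoothness, observed in a fixed domain of dimension at most three, Li (2022) proved that the posterior of the microergodic parameter is asymptotically normal and independent of the range. His theorem needs a range prior with extremely light tails. We remove the tail conditions and extend the theorem to unknown smoothness. With unknown smoothness, the only design condition is $\log(1/q_n)=o(\sqrt{n/\log n})$, where $q_n$ is the smallest distance between the $n$ sites. This is sharp up to the factor $\sqrt{\log n}$. For the same designs we prove asymptotic normality of the maximum likelihood estimator of scale and smoothness, with the range estimated jointly.

## 1. Introduction

### 1.1 The model

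Let $x_1,\dots,x_n$ be distinct points of a fixed bounded set $S\subset\mathbb R^d$, $d\le3$. They may depend on $n$ in any way. Put $q_n=\min_{i\ne j}|x_i-x_j|$. We observe
$$Y_i=F_\flat(x_i)^\top\beta_\flat+F(x_i)^\top\beta+X(x_i),$$
where $X$ is a centred stationary Gaussian field with spectral density
$$e^{\tau}(\alpha^2+|\omega|^2)^{-\nu-d/2}.$$
This is the Matérn field with smoothness $\nu$ and (inverse) range $\alpha$. Its variance is $\sigma^2=e^\tau\kappa_\nu\alpha^{-2\nu}$, where $\kappa_\nu=\pi^{d/2}\Gamma(\nu)/\Gamma(\nu+d/2)$. The microergodic parameter is $\theta=\sigma^2\alpha^{2\nu}=\kappa_\nu e^\tau$.

Write $\xi=\tau$ if $\nu$ is known and $\xi=(\tau,\nu)$ otherwise, and put $\eta=(\alpha,\beta)$. True values carry the subscript $0$, and $P_0$ is the true law.

There are $p\ge0$ regressors in total, and either block may be absent. The coefficient $\beta_\flat$ has a flat prior and $F_\flat$ is arbitrary. Integrating out $\beta_\flat$ amounts to using the density $p_{\xi,\eta}$ of the contrasts $a\cdot Y$, for $a$ in
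$$H=\Big\{a\in\mathbb R^n:\sum_i a_iF_\flat(x_i)=0\Big\},\qquad N=\dim H.$$
All likelihoods below refer to this density. The coefficient $\beta$ has a proper prior. As in [1], the components of $F$ lie in the Sobolev space $W_2^{\nu_0+d/2}(\mathbb R^d)$.

### 1.2 The best previous results

**Known smoothness.** The range is not consistently estimable when $d\le3$ (Zhang [2]). Li [1, Theorem 2] proved, for every design, that the posterior of $(\theta,\alpha)$ is almost surely asymptotic in total variation to a product. The factors are a normal law for $\theta$ and a profile posterior for $\alpha$.

His condition (A.4) bounds the prior tail moments of $\alpha$ of orders $\pm n(\nu+d/2)$ by $e^{cn\log n}$, with a small $c$. It excludes gamma, inverse gamma and lognormal priors, and the penalised complexity prior [3]. He relaxes it, and shows that the posterior of $\alpha$ stays diffuse, for the Ornstein–Uhlenbeck process on a grid. Li, Sun and Zhu [4] give posterior contraction rates in a model with a nugget.

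**Unknown smoothness.** Stein [5, §6.7] conjectured a joint limit law for the maximum likelihood estimator in a periodic model. Porcu et al. [6, §3.1.2] list efficient estimation of $\theta$ with unknown $\nu$ as an open problem. The main results are these.

- Loh, Sun and Wen [7] construct consistent quadratic-variation estimators for stratified, random and deformed-lattice designs.
- Petit [8] proves joint asymptotic normality of the maximum likelihood estimator for a grid on the circle.
- Korte-Stapff, Karvonen and Moulines [9] prove consistency of likelihood estimators of $\nu$ for quasi-uniform designs on closed manifolds.
- Simas and Wallin [10] prove local asymptotic normality, and asymptotic normality of the maximum likelihood estimator of $(\tau,\nu)$. They treat centred fields on **regular cubic grids**, with the **range held fixed**. This is the closest result to ours.

See Castruccio [11] for a general characterisation of microergodic parameters. I know of no fixed-domain Bernstein–von Mises theorem for this model with unknown $\nu$. Nor do I know of a limit law for likelihood estimators of $\nu$ on irregular designs.

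### 1.3 New results

We use two conditions. For measures, $\|\cdot\|$ is the total variation norm.

**(P)** The prior of $(\xi,\eta)$ is a fixed probability measure $d\xi\,\Pi_\xi(d\eta)$. The $\Pi_\xi$ are finite measures, $\Pi_{\xi_0}\ne0$, and $\|\Pi_\xi-\Pi_{\xi_0}\|\to0$ as $\xi\to\xi_0$. If $\nu$ is unknown, its prior is supported in a compact interval $[\nu_-,\nu_+]\subset(0,\infty)$ with $\nu_0$ in the interior.

**(D)** If $\nu$ is unknown, then $L:=\log(e+1/q_n)=o(\sqrt{n/\log n})$. If $\nu$ is known, there is no condition.

Let $I_n$ and $\dot l_n$ be the Fisher information and the score for $\xi$ at the true parameter. Put $\hat\xi_n=\xi_0+I_n^{-1}\dot l_n$. Let
$$\Pi_n^0(d\eta)\propto p_{\xi_0,\eta}(Y)\,\Pi_{\xi_0}(d\eta)$$
be the posterior of $\eta$ when $\xi_0$ is known.

**Theorem 1.** Assume (P) and (D).

(a) In $P_0$-probability,
$$\big\|\Pi(d\xi,d\eta\mid Y)-\mathcal N(\hat\xi_n,I_n^{-1})(d\xi)\otimes\Pi_n^0(d\eta)\big\|\to0.$$

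(b) $I_n^{1/2}(\hat\xi_n-\xi_0)\Rightarrow\mathcal N(0,I)$. If $\nu$ is unknown, then $(I_n^{-1})_{\nu\nu}\le C/n$ for large $n$, with $C$ independent of the design.

(c) If the designs are nested, $\Pi_n^0$ converges in total variation, in probability, to a random probability measure. This limit is almost surely equivalent to $\Pi_{\xi_0}$.

**Theorem 2.** Assume (D), and let $F$ be absent. Let $(\tilde\xi_n,\tilde\alpha_n)$ be a measurable maximiser of the likelihood over $\Xi\times[\alpha_-,\alpha_+]$. Here $\Xi$ is a compact box in the parameter space with $\xi_0$ in its interior, and $0<\alpha_-\le\alpha_+<\infty$. Then $I_n^{1/2}(\tilde\xi_n-\hat\xi_n)\to0$ in probability, and
$$I_n^{1/2}(\tilde\xi_n-\xi_0)\Rightarrow\mathcal N(0,I).$$

This estimator is restricted maximum likelihood, or ordinary maximum likelihood when $p=0$. The interval $[\alpha_-,\alpha_+]$ need not contain $\alpha_0$.

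**Proposition 3.** Let $\nu$ be unknown.

(a) If $q_n\ge cn^{-1/d}$, then $(I_n^{-1})_{\nu\nu}\asymp1/n$ and $(I_n^{-1})_{\tau\tau}\asymp(\log n)^2/n$. For i.i.d. sites with a bounded density, (D) holds almost surely and the same orders hold in probability.

(b) There are designs with $q_n=e^{-\sqrt n}$ for which the asymptotic normality in Theorem 1(b) fails.

These results go beyond [1] and [10] in four ways.

1. **The Bernstein–von Mises theorem covers unknown smoothness.** In particular, equal-tailed credible intervals for $\nu$ and $\tau$ have asymptotically correct coverage.
2. **The design is almost arbitrary.** It may be clustered, lie on a curve, or shrink to a point. The range is estimated and regression terms are allowed.
3. **There is no tail condition.** By dominated convergence, (P) allows *any* proper prior on $\alpha$, combined independently with a bounded, continuous, positive density for either $(\log\theta,\nu)$ or $(\log\sigma^2,\nu)$. Conjugate normal priors on $\beta$ are allowed.
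4. **The limit is joint with $\beta$.** For all nested designs, the posterior of $(\alpha,\beta)$ has a limit with the same null sets as its conditional prior.

Li's priors satisfy (P). Indeed, his (A.3) bounds $\pi(\theta\mid\alpha)/\pi(\theta_0\mid\alpha)$ near $\theta_0$ by $C(\alpha+1/\alpha)^C$, and his (A.4) makes this bound integrable. For known $\nu$ we have $I_n=N/2$, which gives his variance $2\theta_0^2/n$ for $\theta$.

Our convergence is in probability, whereas [1] obtains almost sure convergence under its stronger hypotheses. The paper [10] also treats other covariance families and computes the limiting information on grids. We do neither.

**Method and credit.** We replace Fourier analysis on a grid by two families of subspaces built from the maximin ordering of the sites. This ordering is familiar from Gaussian process computation [12, 13]. The estimates on these subspaces are Jackson and Bernstein inequalities in the spirit of scattered data approximation [14]. The use of tests follows Le Cam and Schwartz (see [15, Ch. 10]). The use of a root of the likelihood ratio in Section 7 follows Ibragimov and Has'minskii [16].

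### 1.4 Conventions and standard facts

Constants $c,C$ never depend on $n$ or on the design, and $n$ is large. For known $\nu$, set $\nu_\pm=\nu_0$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert–Schmidt norm.

If $-B\le A\le B$, then $\|A\|_2\le\|B\|_2$. Passing to a uniformly equivalent inner product changes the Hilbert–Schmidt norm of a quadratic form by a bounded factor. We also use the following standard Gaussian facts.

**(G1)** If $y\sim\mathcal N(0,\Sigma)$ and $B$ is symmetric, then $\langle By,y\rangle$ has mean $\operatorname{tr}B\Sigma$ and variance $2\|\Sigma^{1/2}B\Sigma^{1/2}\|_2^2$. Its $j$th absolute central moment is at most $C_j(\text{variance})^{j/2}$. If $\Sigma=I$, $\|B\|\to0$ and the variance converges, the centred form is asymptotically normal.

**(G2)** $\mathrm{KL}(\mathcal N(\mu,I+B)\,|\,\mathcal N(0,I))=\frac12|\mu|^2+\frac12\operatorname{tr}(B-\log(I+B))$. This is at most $C(|\mu|^2+\|B\|_2^2)$ if $I+B\ge cI$.

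**(G3)** Let $\|B\|\to0$ and $\|B\|_2=O(1)$. Under $\mathcal N(0,I)$, the likelihood ratio of $\mathcal N(0,I+B)$ is bounded in $L^2$. Its logarithm is $\frac12(\langle By,y\rangle-\operatorname{tr}B)-\frac14\|B\|_2^2+o_P(1)$.

**(G4)** $P(|\chi^2_k/k-1|\ge x)\le2e^{-kx^2/8}$ for $0<x<1$.

## 2. Two families of subspaces

This section needs no assumption on $q_n$. For $a\in\mathbb R^n$ and $\alpha\ge0$, put
$$\hat a(\omega)=\sum_j a_je^{i\omega\cdot x_j},\qquad Q_{\nu,\alpha}(a)=\int|\hat a(\omega)|^2(\alpha^2+|\omega|^2)^{-\nu-d/2}\,d\omega.$$
Thus $\operatorname{Var}(a\cdot Y)=e^\tau Q_{\nu,\alpha}(a)$, and $Q_{\nu,\alpha}$ decreases in $\alpha$.

Relabel the sites so that $x_{k+1}$ is a site farthest from $\{x_1,\dots,x_k\}$. Let $r_k$ be that distance, and set $r_n=r_{n-1}$. Then
$$\operatorname{diam}S\ge r_1\ge\dots\ge r_n=q_n.$$
The first $k$ sites are $r_k$-separated, and the closed balls of radius $r_k$ around them cover the design.

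For $j\le k$, the $k$ disjoint open balls of radius $r_k/2$ around the first $k$ sites lie in $j$ balls of radius $3r_j/2$. Comparing volumes gives
$$r_k\le3(j/k)^{1/d}r_j\qquad(j\le k).\tag{1}$$
In particular, $r_k\le Ck^{-1/d}$.

Let $V_k\subset\mathbb R^n$ be the space of vectors supported on the first $k$ sites.

**Lemma 4.** There are constants $R,C$, an integer $C_1$, and subspaces $U_k\subset\mathbb R^n$ of codimension at most $C_1k$, such that for all $\nu\in[\nu_-/2,\nu_++1]$ and $1\le k\le n$:

(a) If $a\in V_k$ and $\alpha\ge R/r_k$, then $\frac12\kappa_\nu\alpha^{-2\nu}|a|^2\le Q_{\nu,\alpha}(a)\le\frac32\kappa_\nu\alpha^{-2\nu}|a|^2$.

(b) If $a\in U_k$, then $Q_{\nu,0}(a)\le CQ_{\nu,1/r_k}(a)$.

*Proof.* (a) The matrix of $Q_{\nu,\alpha}$ is $\kappa_\nu\alpha^{-2\nu}$ times the Matérn correlation matrix. The correlation at distance $r\ge1/\alpha$ is at most $Ce^{-\alpha r/2}$, uniformly in $\nu$. Among the first $k$ sites, at most $Cj^d$ lie at a distance in $[jr_k,(j+1)r_k)$ from a given one. So the off-diagonal row sums are at most $C\sum_{j\ge1}j^de^{-Rj/2}$. This is at most $1/2$ for large $R$.

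(b) Both sides scale in the same way under dilation of the design, so assume $r_k=1$. Fix an integer $s\ge\nu_++1+d/2$. Fix a smooth partition of unity $\phi_z=\phi(\cdot-z)$, $z\in\mathbb Z^d$, with $\phi_z$ compactly supported in $B_z=z+(-1,1)^d$. Define
$$U_k=\Big\{a:\sum_i a_i\phi_z(x_i)\pi(x_i)=0\text{ for all }z\text{ and all polynomials }\pi\text{ of degree}<s\Big\}.$$
The design is covered by $k$ unit balls, so it meets at most $Ck$ cubes $B_z$. This bounds the codimension.

Let $f$ be a Schwartz function. The higher-order Poincaré inequality on a cube gives polynomials $\pi_z$ of degree less than $s$ with
$$\|f-\pi_z\|_{W_2^s(B_z)}\le C\|\nabla^sf\|_{L^2(B_z)}.$$
By bounded overlap, $\tilde f=\sum_z\phi_z(f-\pi_z)$ satisfies $\|\tilde f\|_{W_2^s}\le C\|\nabla^sf\|_{L^2}$. For $a\in U_k$ we have $\sum a_if(x_i)=\sum a_i\tilde f(x_i)$. Fourier inversion and Cauchy–Schwarz now give
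$$\Big|\sum_i a_if(x_i)\Big|^2\le C\|\nabla^sf\|_{L^2}^2\int|\hat a|^2(1+|\omega|^2)^{-s}.$$
Take the supremum over $f$ with Fourier transform in $C_c^\infty(\mathbb R^d\setminus\{0\})$ and $\|\nabla^sf\|_{L^2}=1$. This yields
$$\int|\hat a|^2|\omega|^{-2s}\le C\int|\hat a|^2(1+|\omega|^2)^{-s}\le CQ_{\nu,1}(a).$$
Finally, $|\omega|^{-2\nu-d}\le|\omega|^{-2s}+2^s(1+|\omega|^2)^{-\nu-d/2}$. ∎

For $a\ne0$, define the *slope* and the *levels*
$$s_a(\nu,\alpha)=-\partial_\nu\log Q_{\nu,\alpha}(a),\qquad z_k=2\log(1/r_k).$$
Put $b=\nu_-/2$.

**Lemma 5.** The following hold uniformly for $\nu\in[\nu_-,\nu_+]$ and $\alpha$ in a compact subset of $(0,\infty)$.

(a) On $V_k$: $Q_{\nu-b,\alpha}\le Cr_k^{-2b}Q_{\nu,\alpha}$ and $s_a\le z_k+C$.

(b) On $U_k$: $Q_{\nu,0}\le CQ_{\nu,\alpha}$, $\;Q_{\nu+1,0}\le Cr_k^2Q_{\nu,\alpha}$, and $s_a\ge z_k-C$.

(c) On $\mathbb R^n$: $-C\le s_a\le C\log(e+1/q_n)$.

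*Proof.* For (a), let $\gamma=\max(\alpha,R/r_k)\le C/r_k$. Splitting the integral at $|\omega|=\gamma$ gives
$$Q_{\nu-b,\alpha}\le(2\gamma^2)^bQ_{\nu,\alpha}+CQ_{\nu-b,\gamma}.$$
On $V_k$, Lemma 4(a) gives $Q_{\nu-b,\gamma}\le C\gamma^{2b}Q_{\nu,\gamma}\le C\gamma^{2b}Q_{\nu,\alpha}$.

For (b), apply Lemma 4(b) at $\nu$ and $\nu+1$. Then use $Q_{\nu+1,1/r_k}\le r_k^2Q_{\nu,1/r_k}$ and $Q_{\nu,1/r_k}\le CQ_{\nu,\alpha}$. The latter holds because $\alpha r_k\le C$.

By Hölder's inequality, $\psi(\nu)=\log Q_{\nu,\alpha}(a)$ is convex. Hence
$$\psi(\nu)-\psi(\nu+1)\le s_a(\nu,\alpha)\le\frac{\psi(\nu-b)-\psi(\nu)}b,$$
which gives both slope bounds. For (c), take $k=n$ in (a), and note that $s_a$ is an average of $\log(\alpha^2+|\omega|^2)\ge\log\alpha^2$. ∎

The min–max principle has the following consequence. Let $B\ge0$ be an operator on a subspace of $\mathbb R^n$, with any inner product. Suppose $\|B\|\le b_0$, and that the Rayleigh quotient of $B$ is at most $b_k$ on vectors in $U_k$. Its decreasingly ordered eigenvalues of index greater than $C_1k$ are then at most $b_k$, so
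$$\|B\|_2^2\le C_1\sum_{k=0}^nb_k^2.\tag{2}$$

## 3. Information about scale and smoothness

Give $H$ the inner product with $\langle a,a\rangle=e^{\tau_0}Q_{\nu_0,\alpha_0}(a)$. Define the random vector $y\in H$ by $\langle y,a\rangle=a\cdot(Y-E_0Y)$. It is standard normal under $P_0$.

For a real function $\varphi(\omega)$, define a symmetric operator $T(\varphi)$ on $H$ by
$$\langle T(\varphi)a,a\rangle=e^{\tau_0}\int\varphi\,|\hat a|^2(\alpha_0^2+|\omega|^2)^{-\nu_0-d/2}\,d\omega.$$
The map $T$ is linear and order preserving, and $T(1)=I$.

Let $\lambda(\omega)=\log(\alpha_0^2+|\omega|^2)$, and let $t_1\le\dots\le t_N$ be the eigenvalues of $T(\lambda)$. Put
$$\bar t=N^{-1}\sum_i t_i,\qquad J=\sum_i(t_i-\bar t)^2,\qquad g=\lambda-\bar t.$$
The Rayleigh quotient of $T(\lambda)$ is $s_a(\nu_0,\alpha_0)$. Lemma 5 and min–max therefore give
$$t_{k-p}\le z_k+C\ \ (p<k\le n),\qquad t_i\ge z_k-C\ \ (i>C_1k),\qquad -C\le t_i\le CL.\tag{3}$$

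For a parameter $\xi$, write
$$u=\tau-\tau_0,\quad \delta=\nu-\nu_0,\quad v=u-\delta\bar t,\quad w=v-\delta g,\quad \rho=|v|+L|\delta|.$$
Under $(\xi,\eta_0)$, the covariance of $y$ is $T(e^w)$. Introduce the local coordinates
$$h=A_n(\xi-\xi_0):=\big(v\sqrt{N/2},\ \delta\sqrt{J/2}\big),\qquad \xi_h=\xi_0+A_n^{-1}h,$$
and put
$$S_1=\frac I{\sqrt{2N}},\qquad S_2=-\frac{T(g)}{\sqrt{2J}},\qquad \Delta_i=\langle S_iy,y\rangle-\operatorname{tr}S_i.$$
Direct computation gives
$$2\operatorname{tr}S_iS_j=1_{\{i=j\}},\qquad T(w)=2\sum_i h_iS_i,\qquad I_n=A_n^\top A_n,\qquad \dot l_n=A_n^\top\Delta.\tag{4}$$
In particular, $A_n(\hat\xi_n-\xi_0)=\Delta$.

**When $\nu$ is known**, we set $\delta=0$ and $L=1$ from now on, and keep only the first coordinates of $h$ and $\Delta$.

Integrating the slope gives
$$\log\frac{e^\tau Q_{\nu,\alpha}(a)}{e^{\tau_0}Q_{\nu_0,\alpha}(a)}=u-\delta\bar s_a=v-\delta(\bar s_a-\bar t),\tag{5}$$
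where $\bar s_a$ is the average of $s_a(\cdot,\alpha)$ between $\nu_0$ and $\nu$. For $\alpha$ in a compact set, Lemma 5(c) bounds (5) in modulus by $C\rho$.

**Lemma 6.**

(a) There are a fixed $\epsilon>0$ and a number $z_*$ with the following property. Put $k_1=\lfloor\epsilon n\rfloor$ and $k_2=\lfloor n/(4C_1)\rfloor$. Then $k_1\le k_2$, and for all $\nu\in[\nu_-,\nu_+]$,
$$s_a(\nu,\alpha_0)\le z_*-1\ \text{ on }V_{k_1},\qquad s_a(\nu,\alpha_0)\ge z_*+1\ \text{ on }U_{k_2}.$$

(b) $J\ge cn$.

(c) If $\nu$ is unknown and (D) holds, then $\|T(|g|)\|_2\le C\sqrt J$.

(d) If (D) holds and $\rho\le b/4$, then $\|T(e^w-1-w)\|_2\le C\rho|h|$.

*Proof.* (a) By (1), $z_{k_2}-z_{k_1}\ge\frac2d\log(k_2/k_1)-2\log3$. This exceeds any prescribed constant when $\epsilon$ is small. Apply Lemma 5.

(b) At least $k_1-p$ of the $t_i$ are at most $z_*-1$, and at least $N-n/4$ are at least $z_*+1$. One of these two groups lies at distance at least $1$ from $\bar t$.

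(c) Since $|g|=g+2g_-$ and $\|T(g)\|_2^2=J$, it suffices to bound $T(g_-)$. Pointwise,
$$g_-\le(\bar t-z_k)_++e^{z_k-\lambda}.$$
By Lemma 5(b), the Rayleigh quotient of $T(e^{z_k-\lambda})$ is at most $C$ on $U_k$. By (3), $(\bar t-z_k)_+\le|\bar t-t_{k-p}|+C$ for $k>p$. Also $g_-\le CL$. So (2) gives
$$\|T(g_-)\|_2^2\le C(L^2+J+n)\le CJ.$$

(d) For known $\nu$ the function $w$ is constant and the claim is immediate. Otherwise, Lemma 5(a) with $k=n$, together with $\lambda\ge-C$ and $|\bar t|\le CL$, gives $T(e^{b|g|})\le e^{C_2L}I$.

Where $|g|\le2C_2L/b$, we have $e^{|\delta g|}\le C$. Elsewhere, since $|\delta|\le b/4$,
$$(1+g^2)e^{|\delta g|}\le Ce^{b|g|/2}\le Ce^{b|g|-C_2L}.$$
Consequently,
$$T(e^{|\delta g|})\le CI,\qquad T(|g|^je^{|\delta g|})\le CL^{j-1}T(|g|)+CI\quad(j=1,2).\tag{6}$$
Now $0\le e^w-1-w\le C(v^2+\delta^2g^2)e^{|\delta g|}$. By (6), (b) and (c),
$$\|T(e^w-1-w)\|_2\le C(v^2+\delta^2)\sqrt N+C\delta^2L\sqrt J\le C\rho|h|.\qquad∎$$

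Assume (D) through Section 7, and put $\varepsilon_n=L/\sqrt n\to0$. By (3) and Lemma 6(b),
$$\|S_i\|\le C\varepsilon_n,\qquad \rho\le C\varepsilon_n|h|,\qquad \|A_n\|\le Cn.\tag{7}$$
By (G1), (4) and the Cramér–Wold device, $\Delta\Rightarrow\mathcal N(0,I)$. The matrix $I_n^{1/2}A_n^{-1}$ is orthogonal, and $(I_n^{-1})_{\nu\nu}=2/J$. **This proves Theorem 1(b).**

## 4. A subspace that hardly sees the range

Let $H_*\subset H$ consist of the vectors that annihilate all $p$ regressors. Put
$$K=\lceil1/\varepsilon_n\rceil,\qquad G=U_K\cap H_*.$$
Then $K\to\infty$, $K\varepsilon_n^2\to0$, and $G$ has codimension $O(K)=O(\sqrt n)$.

Let $P$ be the orthogonal projection of $H$ onto $G$. The vector $Py$ is centred under every parameter, and its law does not depend on $\beta$. Put
$$S_i'=PS_iP,\qquad \Delta_i'=\langle S_i'y,y\rangle-\operatorname{tr}S_i',\qquad \Lambda(h)=e^{h\cdot\Delta'-|h|^2/2}.$$
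The operator $S_i-S_i'$ has rank $O(K)$ and norm $O(\varepsilon_n)$. Hence
$$\|S_i-S_i'\|_2\to0,\qquad \Delta-\Delta'\to0\ \text{ in }P_0\text{-probability}.\tag{8}$$

For $\alpha>0$, let $m(\alpha)$ be the least $m\in\{1,\dots,n\}$ with $\alpha\le R/r_m$. If there is none, set $m(\alpha)=n$.

**Lemma 7.** The following hold uniformly in $\nu\in[\nu_-,\nu_+]$.

(a) For every $\alpha>0$, we have $|Q_{\nu,\alpha}-Q_{\nu,\alpha_0}|\le C(\alpha+\alpha_0)^2r_k^2\,Q_{\nu,\alpha_0}$ on $U_k$.

(b) Let $D_\alpha$ represent $Q_{\nu,\alpha}-Q_{\nu,\alpha_0}$ on $G$, relative to $Q_{\nu,\alpha_0}$. For every $\alpha>0$,
$$\|D_\alpha\|\le C,\qquad \|D_\alpha\|_2^2\le Cm(\alpha).$$
For fixed $\alpha$, $\|D_\alpha\|_2\to0$.

(c) For $\eta$ in a compact set, the form $Q_{\nu+1,\alpha}$ on $H$ has bounded Hilbert–Schmidt norm relative to $Q_{\nu,\alpha}$. Both Kullback–Leibler divergences between $p_{\xi_0,\eta}$ and $p_{\xi_0,\eta_0}$ are bounded.

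*Proof.* For all $\alpha>0$, the mean value theorem and Lemma 5(b) give, on $U_k$,
$$0\le Q_{\nu,0}-Q_{\nu,\alpha}\le\min(Q_{\nu,0},\,C\alpha^2Q_{\nu+1,0})\le C\min(1,\alpha^2r_k^2)\,Q_{\nu,\alpha_0}.$$
Using this at $\alpha$ and at $\alpha_0$ proves (a) and $\|D_\alpha\|\le C$. Applying (2) to these two nonnegative forms on $G\subset U_K$ gives
$$\|D_\alpha\|_2^2\le C\sum_{k=0}^n\min\big(1,(\alpha+\alpha_0)^4r_{\max(k,K)}^4\big).$$
For fixed $\alpha$, this is $O(K^{1-4/d})\to0$. It is always at most $Cn$. If $m=m(\alpha)<n$, then $\alpha+\alpha_0\le C/r_m$. By (1), the sum is then at most $Cm+C\sum_{k>m}(m/k)^{4/d}\le Cm$.

The first claim of (c) follows from (2) with $b_0=\alpha^{-2}$ and $b_k=Cr_k^2\le Ck^{-2/d}$. For $\alpha$ in a compact set, pointwise comparison of the spectral densities gives
$$Q_{\nu_0,\alpha}\asymp Q_{\nu_0,\alpha_0},\qquad |Q_{\nu_0,\alpha}-Q_{\nu_0,\alpha_0}|\le CQ_{\nu_0+1,\alpha_0}.$$
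The Sobolev assumption and Cauchy–Schwarz give $|\sum a_iF(x_i)|^2\le CQ_{\nu_0,\alpha_0}(a)$. Now apply (G2). ∎

## 5. Tests that are uniform over all ranges

The uniformity in $\eta$ below is what removes the tail conditions on the prior.

**Proposition 8.** Fix any sufficiently small $\rho_0>0$. For every large $M$ there are events $E=E_{n,M}\subset\{|\Delta'|\le M\}$ such that, for large $n$:

(a) $P_0(E^c)\le CM^{-c}$.

(b) If $\rho\le\rho_0$, then $P_{\xi,\eta}(E)\le C_M(1+|h|)^{-6}$ for all $\eta$.

(c) The supremum of $P_{\xi,\eta}(E)$ over all $\eta$, and all $\xi$ with $\rho>\rho_0$ and $\nu\in[\nu_-,\nu_+]$, tends to zero faster than every power of $n$.

*Proof.* We take $E=E_1\cap E_2\cap\{|\Delta'|\le M\}$, with $E_1$ and $E_2$ defined below.

**Step 1: large $\alpha$.** Let $\zeta=\min(1,\nu_0/d)$. Choose a Euclidean unit vector $a_*\in V_{p+1}\cap H_*$. For $M\le m\le n$, put $j=\lfloor m/(4C_1)\rfloor$, so that $j\ge p+1$.

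The space $V_m\cap U_j\cap H_*$ has dimension at least $m/2$. Choose a Euclidean orthonormal basis $(e_i)$ of it, and put $\Gamma_m=m^{-1}\sum_i(e_i\cdot Y)^2$. Let $E_1$ be the event that
$$(a_*\cdot Y)^2\ge m^\zeta\,\Gamma_m\quad\text{for every power of two }m\in[M,n].$$

Apply Lemma 4(a) at $\max(\alpha_0,R/r_{p+1})$ and use monotonicity in $\alpha$. This gives $\operatorname{Var}_0(a_*\cdot Y)\ge cr_{p+1}^{2\nu_0}$.

The Euclidean trace of $Q_{\nu_0,1/r_j}$ on $V_m$ is $m\kappa_{\nu_0}r_j^{2\nu_0}$. So Lemma 4(b) and (1) give
$$E_0\Gamma_m\le Cr_j^{2\nu_0}\le Cm^{-2\zeta}r_{p+1}^{2\nu_0}.$$
Compare both $(a_*\cdot Y)^2$ and $m^\zeta\Gamma_m$ with $m^{-\zeta/2}r_{p+1}^{2\nu_0}$. Use boundedness of the normal density for the first and Markov's inequality for the second. The $m$th inequality then fails with $P_0$-probability at most $Cm^{-\zeta/4}$. Summing over powers of two gives $P_0(E_1^c)\le CM^{-\zeta/4}$.

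Now consider any $(\xi,\eta)$ with $\alpha>R/r_m$, and let $\sigma^2$ be its variance. By Lemma 4(a), $a_*\cdot Y$ has variance at most $3\sigma^2/2$, and $m\Gamma_m$ stochastically dominates $\frac{\sigma^2}2\chi^2_{\lceil m/2\rceil}$. The $m$th inequality therefore holds with probability at most
$$P_{\xi,\eta}(\Gamma_m<\sigma^2/8)+P_{\xi,\eta}\big((a_*\cdot Y)^2\ge m^\zeta\sigma^2/8\big)\le Ce^{-cm^\zeta}.$$
If $m(\alpha)>2M$, apply this to a power of two $m\in[m(\alpha)/2,m(\alpha))$. Enlarging the constant covers the remaining $\alpha$. Thus
$$P_{\xi,\eta}(E_1)\le C_M\exp(-c\,m(\alpha)^\zeta)\qquad\text{for all }(\xi,\eta).\tag{9}$$

**Step 2: distant $\xi$.** Take $k_1,k_2$ from Lemma 6(a), and put $k_0=\lfloor k_1/(4C_1)\rfloor$. The spaces
$$W_-=V_{k_1}\cap U_{k_0}\cap H_*,\qquad W_+=U_{k_2}\cap H_*$$
have dimensions at least $cn$. Let $X_\pm$ be the squared norm of the projection of $y$ onto $W_\pm$, divided by $\dim W_\pm$. Put
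$$E_2=\{|X_+-1|\le M/\sqrt n,\ \ |X_--1|\le M/\sqrt n\}.$$
Chebyshev's inequality gives $P_0(E_2^c)+P_0(|\Delta'|>M)\le CM^{-2}$. This proves (a).

For (c), by (9) we may assume $m(\alpha)\le n^{1/5}$. By (1) and $d\le3$,
$$(\alpha+\alpha_0)^2r_{k_0}^2\le C\,(m(\alpha)/n)^{2/d}\le Cn^{-8/15}.$$
By Lemma 7(a) and (5), every nonzero $a\in W_\pm$ satisfies
$$\log\frac{\operatorname{Var}_{\xi,\eta}(a\cdot Y)}{\operatorname{Var}_0(a\cdot Y)}=u-\delta\bar s_a+O(n^{-8/15}),\tag{10}$$
where the slopes are taken at $\alpha_0$.

We claim that on one of the spaces $W_\pm$, the quantity $u-\delta\bar s_a$ has constant sign and modulus at least $c/L$. We know that $|u-\delta\bar s_a-v|\le C_3L|\delta|$. There are two cases.

- If $|v|\ge2C_3L|\delta|$, then $\rho>\rho_0$ forces $|v|\ge c$. The claim then holds on both spaces.
- Otherwise $|\delta|\ge c/L$. Write $u-\delta\bar s_a=(u-\delta z_*)+\delta(z_*-\bar s_a)$. By Lemma 6(a), the last term is at least $|\delta|$ on one space and at most $-|\delta|$ on the other. Choose the first space if $u-\delta z_*\ge0$, and the second otherwise.

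Since $1/L\gg n^{-1/2}$, the error in (10) is negligible. So the corresponding $X_\pm$ is stochastically either at least $e^{c/L}\chi_k^2/k$ or at most $e^{-c/L}\chi_k^2/k$, where $k\ge cn$. By (G4),
$$P_{\xi,\eta}(E_2)\le2e^{-cn/L^2}.$$
Condition (D) now gives (c).

**Step 3: nearby $\xi$.** Let $\rho\le\rho_0$, and let $\Sigma$ be the covariance of $Py$ under $(\xi,\eta)$. By (5), the form $e^\tau Q_{\nu,\alpha_0}$ is uniformly equivalent to the inner product of $H$. So Lemma 7(b) gives
$$\|\Sigma\|\le C,\qquad \|\Sigma-PT(e^w)P\|_2\le C\sqrt{m(\alpha)}.$$
By (4), (8) and Lemma 6(d),
$$|E_{\xi,\eta}\Delta'-h|\le(C\rho_0+o(1))|h|+C\sqrt{m(\alpha)}\le|h|/2+C\sqrt{m(\alpha)},$$
provided $\rho_0$ is small. By (G1), the sixth central moments of $\Delta'$ are bounded.

If $|h|\ge4M+4C\sqrt{m(\alpha)}$, Markov's inequality gives $P_{\xi,\eta}(|\Delta'|\le M)\le C|h|^{-6}$. Otherwise $(1+|h|)^6\le C_Mm(\alpha)^3$, and (9) gives the required bound. This proves (b). ∎

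## 6. Proof of Theorem 1(a) and (c)

Write $\ell_n(\xi,\eta)=p_{\xi,\eta}/p_{\xi_0,\eta_0}$.

**Lemma 9.** For fixed $h$, $\eta$ and $M$,
$$E_0\Big[1_{\{|\Delta'|\le M\}}\,\big|\ell_n(\xi_h,\eta)-\Lambda(h)\ell_n(\xi_0,\eta)\big|\Big]\to0.$$

*Proof.* Factor $p_{\xi,\eta}=p'_{\xi,\alpha}\,k_{\xi,\eta}$. Here $p'$ is the density of $Py$, and $k$ is the conditional density of $y-Py$ given $Py$. We show that each step in
$$p_{\xi_h,\eta}\approx p'_{\xi_h,\alpha}k_{\xi_0,\eta}\approx p'_{\xi_h,\alpha_0}k_{\xi_0,\eta}\approx\Lambda(h)\,p'_{\xi_0,\alpha_0}k_{\xi_0,\eta}\approx\Lambda(h)\,p_{\xi_0,\eta}$$
has vanishing $L^1$ error on $\{|\Delta'|\le M\}$. Both this set and $\Lambda(h)$ depend only on $Py$, and $\Lambda(h)$ is bounded on the set.

*First step.* For this step only, use the inner product $e^{\tau_0}Q_{\nu_0,\alpha}$ on $H$. The covariance under $(\xi_h,\eta)$ is then $I+B$, with $\|B\|=O(\varepsilon_n)$ by (5) and (7). Let $B'$ be the compression of $B$ to $G$. The chain rule for divergences and (G2) give
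$$\mathrm{KL}\big(p_{\xi_h,\eta}\,\big|\,p'_{\xi_h,\alpha}k_{\xi_0,\eta}\big)=\frac12\sum_{j\ge2}\frac{(-1)^j}j\operatorname{tr}(B^j-B'^j).$$
The operator $B^j-B'^j$ has rank at most $CjK$ and norm at most $2\|B\|^j$. So the sum is $O(K\varepsilon_n^2)\to0$. Apply Pinsker's inequality.

*Second and fourth steps.* Lemma 7(b), (G2) and Pinsker's inequality give $\int|p'_{\xi,\alpha}-p'_{\xi,\alpha_0}|\to0$, uniformly in $\xi$.

*Third step.* Under $(\xi_h,\alpha_0)$, the covariance of $Py$ on $G$ is $I+B$, where now $B=PT(e^w-1)P$. By Lemma 6(d), (4), (7) and (8),
$$\Big\|B-2\sum_i h_iS_i\Big\|_2\to0.$$
By (G3), the ratio $p'_{\xi_h,\alpha_0}/p'_{\xi_0,\alpha_0}$ is bounded in $L^2(P_0)$ and differs from $\Lambda(h)$ by $o_{P_0}(1)$. Uniform integrability gives the $L^1$ convergence. ∎

**Proof of (a).** Consider the random measures
$$\mu_n=\ell_n(\xi_h,\eta)\,\Pi_{\xi_h}(d\eta)\,dh,\qquad \mu_n'=\Lambda(h)\ell_n(\xi_0,\eta)\,\Pi_{\xi_0}(d\eta)\,dh.$$
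After normalisation, $\mu_n$ is the posterior of $(h,\eta)$, and $\mu_n'$ is $\mathcal N(\Delta',I)\otimes\Pi_n^0$.

We have $|\xi-\xi_0|\le C\rho$. So we may choose $\rho_0$ small enough that $\|\Pi_\xi\|$ is bounded on $\{\rho\le\rho_0\}$. Take $E$ from Proposition 8. We claim that
$$E_0\big[1_E\|\mu_n-\mu_n'\|\big]\to0.\tag{11}$$

First, the prior is proper, so (7) and Proposition 8(c) give
$$E_0[1_E\,\mu_n(\rho>\rho_0)]\le\det A_n\cdot\sup_{\rho>\rho_0,\ \eta}P_{\xi,\eta}(E)\to0.$$

Remove this part of $\mu_n$. The left side of (11) becomes an integral over $h$. By Proposition 8(b), its integrand is at most
$$C_M(1+|h|)^{-6}+Ce^{M|h|-|h|^2/2},$$
which is integrable. Each fixed $h$ has $\rho\le\rho_0$ for large $n$, by (7). The integrand at $h$ is then at most
$$\|\Pi_{\xi_h}-\Pi_{\xi_0}\|+\int E_0\Big[1_E\big|\ell_n(\xi_h,\eta)-\Lambda(h)\ell_n(\xi_0,\eta)\big|\Big]\,\Pi_{\xi_0}(d\eta).$$
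The first term vanishes by (P). The second vanishes by Lemma 9 and dominated convergence, since the inner expectation is at most $1+e^{M^2/2}$. Dominated convergence in $h$ proves (11).

Next, the mass of $\mu_n'$ is at least $Z_n=\int\ell_n(\xi_0,\eta)\,\Pi_{\xi_0}(d\eta)$. Choose a compact set $\mathcal C$ with $\Pi_{\xi_0}(\mathcal C)>0$. Since $E_0(\log\ell_n)_+\le E_0\ell_n=1$, Lemma 7(c) gives
$$\sup_n\sup_{\eta\in\mathcal C}E_0|\log\ell_n(\xi_0,\eta)|<\infty.\tag{12}$$
By Jensen's inequality on $\mathcal C$, the quantity $E_0(\log Z_n)_-$ is bounded. Hence $1/Z_n=O_{P_0}(1)$.

Letting $M\to\infty$ in (11) and Proposition 8(a) shows that $\|\mu_n-\mu_n'\|\to0$ in probability. The normalised measures differ by at most $2\|\mu_n-\mu_n'\|/Z_n$, which also tends to zero. Finally, replace $\Delta'$ by $\Delta$ using (8), and return from $h$ to $\xi$ using (4). ∎

**Proof of (c).** For nested designs, $\ell_n(\xi_0,\eta)$ is a nonnegative $P_0$-martingale for each $\eta$. It is uniformly integrable, because $E_0\ell_n\log\ell_n$ is bounded by Lemma 7(c). So it converges almost surely and in $L^1$ to $\ell_\infty(\eta):=\liminf_n\ell_n(\xi_0,\eta)$.

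The bound (12) holds on any compact set. By Fatou's lemma, $\ell_\infty(\eta)>0$ almost surely for each $\eta$. Dominated convergence in $\eta$ gives
$$E_0\int|\ell_n(\xi_0,\eta)-\ell_\infty(\eta)|\,\Pi_{\xi_0}(d\eta)\to0.$$
Thus $\Pi_n^0$ converges to the normalisation of $\ell_\infty\Pi_{\xi_0}$. By Fubini's theorem, this limit is almost surely equivalent to $\Pi_{\xi_0}$. ∎

## 7. Proof of Theorem 2

We treat unknown $\nu$. For known $\nu$, omit the coordinate $h_2$.

Choose $[\nu_-,\nu_+]$ to contain the $\nu$-range of $\Xi$ in its interior. Choose a nondegenerate compact interval $\mathcal A\subset(0,\infty)$ containing $[\alpha_-,\alpha_+]$. By (7), at most $Cn^2$ unit lattice squares meet $A_n(\Xi-\xi_0)$. For large $n$, all their points have $\nu\in[\nu_-,\nu_+]$. On these squares, and for $\alpha\in\mathcal A$, put
$$\Phi_n(h,\alpha)=\ell_n(\xi_h,\alpha)^{1/4}.$$

**Score bounds.** Write $\lambda_\alpha=\log(\alpha^2+|\omega|^2)$. The derivatives of the log spectral density in $h_1$, $h_2$ and $\alpha$ are
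$$\sqrt{2/N},\qquad-\sqrt{2/J}\,(\lambda_\alpha-\bar t),\qquad-(2\nu+d)\alpha e^{-\lambda_\alpha}.$$
Insert one of these factors into the integral defining $Q_{\nu,\alpha}$. Under $P_{\xi_h,\alpha}$, the corresponding score is a centred quadratic form. Its variance is half the squared Hilbert–Schmidt norm of the resulting form, relative to $Q_{\nu,\alpha}$.

The first variance is $1$, and the third is bounded by Lemma 7(c). The second is at most $CNL^2/J\le Cn$, by Lemmas 5(c) and 6(b).

When $\rho\le\rho_0$, the second variance is also bounded. Indeed, $\lambda_\alpha-\lambda$ and $\delta\bar t$ are then bounded, and $Q_{\nu,\alpha}\asymp Q_{\nu_0,\alpha_0}$. By (6), the form with factor $\lambda_\alpha-\bar t$ is dominated in modulus by that of
$$CT\big((1+|g|)e^{|\delta g|}\big)\le CT(|g|)+CI.$$
The right side has Hilbert–Schmidt norm $O(\sqrt J)$ by Lemma 6.

**Localisation.** Change of measure gives
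$$E_0\big[1_E(\Phi_n^4+|\nabla\Phi_n|^4)\big]\le E_{\xi_h,\alpha}\big[1_E(1+|\nabla\log\ell_n|^4)\big].$$
Apply Cauchy–Schwarz, (G1) and Proposition 8. Where $\rho\le\rho_0$, the right side is at most $C_M(1+|h|)^{-3}$. Elsewhere it tends uniformly to zero faster than every power of $n$.

Each box of the form (unit square) $\times\,\mathcal A$ has dimension $3<4$. On it, Morrey's inequality gives
$$\|\Phi_n\|_{C^{0,1/4}}^4\le C\int(\Phi_n^4+|\nabla\Phi_n|^4).$$
Summing over boxes, we obtain for $r\ge3$
$$\limsup_nE_0\Big[1_E\sup_{|h|>r,\ \xi_h\in\Xi,\ \alpha\in\mathcal A}\Phi_n^4\Big]\le C_M/r.\tag{13}$$
Since $M$ is arbitrary, the Hölder norms of $\Phi_n$ on bounded sets are also bounded in probability.

Put $\Phi_n^*=\max_{\alpha\in[\alpha_-,\alpha_+]}\Phi_n(0,\alpha)$. Applying (12) at $\alpha_-$ gives $1/\Phi_n^*=O_{P_0}(1)$. The maximum of $\Phi_n$ is at least $\Phi_n^*$. So (13) shows that $\tilde h=A_n(\tilde\xi_n-\xi_0)$ is $O_{P_0}(1)$.

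**Identification.** By Lemma 9, for each $(h,\alpha)$,
$$\Phi_n(h,\alpha)-\Lambda(h)^{1/4}\Phi_n(0,\alpha)\to0$$
in probability. The Hölder bounds make this convergence uniform on bounded sets. With probability tending to one, $\xi_{\Delta'}\in\Xi$. Comparing the maximiser with $h=\Delta'$ therefore gives
$$\Lambda(\tilde h)^{1/4}\Phi_n^*\ge\Lambda(\Delta')^{1/4}\Phi_n^*-o_{P_0}(1).$$
Since $\Lambda(h)=\Lambda(\Delta')e^{-|h-\Delta'|^2/2}$ and $\Lambda(\Delta')\ge1$, it follows that $\tilde h-\Delta'\to0$ in probability. Now use (8), (4) and $\Delta\Rightarrow\mathcal N(0,I)$. ∎

**Remark.** The restriction $d\le3$ was used only to control variation in $\alpha$. If $\alpha$ is fixed at $\alpha_0$, then $D_\alpha=0$, the error in (10) vanishes, and the $\alpha$ coordinate is absent from Section 7. In that case Theorems 1 and 2 hold in every dimension.

## 8. Proof of Proposition 3

From the definition of $A_n$,
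$$(I_n^{-1})_{\nu\nu}=2/J,\qquad (I_n^{-1})_{\tau\tau}=2/N+2\bar t^{\,2}/J.$$
Put $t^*=\frac2d\log n$. By (1) and (3), $t_i\ge\frac2d\log i-C$. So $\sum_i(t^*-t_i)_+^2\le Cn$ for every design. Hence
$$cn\le J\le J+N(\bar t-t^*)^2\le Cn+\sum_i(t_i-t^*)_+^2.\tag{14}$$
Whenever the last sum is $O(n)$, we obtain $J\asymp n$ and $\bar t=t^*+O(1)$.

**(a)** If $q_n\ge cn^{-1/d}$, Lemma 5(a) with $k=n$ gives $t_i\le t^*+C$. The claim follows from (14).

For i.i.d. sites with a bounded density, $P(q_n<n^{-4})\le Cn^{-2}$. So (D) holds almost surely, by Borel–Cantelli. The numbers $r_1,\dots,r_{n-1}$ are the distances of distinct pairs of sites, and $t_i\le z_{\min(i+p,n)}+C$. The last sum in (14) is therefore at most
$$Cn+C\sum_{i<j}\log_+^2\big(n^{-1/d}/|x_i-x_j|\big).$$
Each term has expectation $O(1/n)$, so this bound is $O_P(n)$.

**(b)** Take $\nu_0=1/2$ and $p=0$. Choose $n-1$ sites in a cube that are $cn^{-1/d}$-separated. Add one site at distance $q=e^{-\sqrt n}$ from one of them.

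Then $r_{n-2}\ge c'n^{-1/d}$. By (3), $t_i\le t^*+C$ for $i\le n-2$, and $t_{n-1}\le t_n\le C\sqrt n$. So (14) gives $J\asymp n$ and $\bar t=O(\log n)$.

Let $a$ be the difference of the coordinate vectors of the two close sites. Rescaling $\omega$ shows that $Q_{\nu,\alpha_0}(a)\asymp q^{2\nu}$ for each fixed $\nu\in(0,1)$. By convexity of $\log Q_{\nu,\alpha_0}(a)$ in $\nu$,
$$t_n\ge s_a(\tfrac12,\alpha_0)\ge4\log\frac{Q_{1/2,\alpha_0}(a)}{Q_{3/4,\alpha_0}(a)}\ge2\sqrt n-C.$$
Thus $\|S_2\|\ge c$, and the fourth cumulant $48\operatorname{tr}S_2^4$ of $\Delta_2$ is bounded away from zero. All moments of $\Delta_2$ are bounded by (G1), so no subsequence of $\Delta_2$ has a normal limit.

Since $\Delta$ is a deterministic orthogonal transform of $I_n^{1/2}(\hat\xi_n-\xi_0)$, the latter does not converge to $\mathcal N(0,I)$. ∎
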